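\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tX}{\widetilde X}
\newcommand{\cX}{\check X}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\title{An elementary proof of asymptotic normality and efficiency in generalized partially linear additive models for clustered data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Cheng, Zhou and Huang that the spline GEE estimator of the Euclidean parameter in a generalized partially linear additive model is asymptotically normal, and efficient when the working covariance is correct. The original proof develops empirical process theory for clustered observations. We replace that theory by one observation. Because the link is monotone, the vector of fitted means lies within $1/n$, coordinatewise, of one of $n^{O(Q_n)}$ vectors determined by the covariates, where $Q_n$ is the spline dimension. A single union bound over these vectors gives both the rate of the global minimizer and the remainder in its linear expansion. The argument needs no growth restriction on the link and allows slightly larger spline spaces. We state the density condition on the covariates in the form that the original proof uses, and show by example that its printed, pairwise form is insufficient.
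\end{abstract}

\section{Introduction}

Partially linear additive models let a few covariates of main interest act linearly, while each remaining covariate acts through its own unknown function. For clustered data they can be fitted by expanding the unknown functions in splines and applying the generalized estimating equations (GEE) of Liang and Zeger \cite{lz}. For the identity link, Huang, Zhang and Zhou \cite{hzz} proved that this method is efficient when there is one unknown function, and Carroll \emph{et al.} \cite{cmmy} obtained an efficient estimator in the additive model with clusters of equal size. Cheng, Zhou and Huang \cite{czh} treated a general monotone link and unequal cluster sizes. Their main result, Theorem~2, is a linear expansion with a normal limit. It rests on their consistency theorem and has efficiency as a corollary.

A nonlinear link causes two difficulties. The criterion is not convex, so its minimizer has to be located by a global argument. The weights in the estimating equations also depend on the estimator, and hence on the errors. In \cite{czh} the first difficulty is met by a peeling argument, and the second by empirical process results for clustered data. The article describes the remainder bound as very lengthy and defers it to a supplement; our comparisons refer to the article's own account of that proof. In a related model, Cheng, Honda and Li \cite{chl} work out the identity link and follow \cite{czh} for other links. Ma \cite{ma} lets the cluster sizes grow, and studies a consistent sequence of roots under an assumed lower bound on the Jacobian of the estimating function. Lian, Liang and Wang \cite{llw} and Wang \emph{et al.} \cite{wxql} let the number of covariates diverge. The latter use a different estimator, and their normality theorem requires spline dimension $o(n^{1/5})$.

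Our aim is a short and complete proof of the three results of \cite{czh} just described. Both difficulties are settled by Lemma~\ref{lem:vertex}. Rounding the fitted means to multiples of $1/n$ confines the linear predictor to a polytope, and few points can be vertices of such a polytope. A union bound over these points replaces entropy integrals, chaining and peeling. We then differentiate the criterion along a fixed bounded direction, so that no sup-norm bound on an empirical projection is needed. Up to the final central limit theorem, every other stochastic estimate is a second-moment calculation. No lemma of \cite{czh} is used.

The ingredients have familiar antecedents. Describing a fit by a few active constraints is the sample compression idea of Littlestone and Warmuth; see Floyd and Warmuth \cite{fw}. Here it is an elementary substitute for the stability of VC-subgraph classes under monotone maps (van der Vaart and Wellner \cite{vw}, Section~2.6). Differentiation along a least favorable direction, or an approximation to it, appears in Mammen and van de Geer \cite{mg} and Shen \cite{shen}. The bound on the Gram matrix follows Newey \cite{newey}, and the bias is split much as in the linear case \cite{hzz,chl}. What we add is the observation that one crude count suffices for all the nonlinear work, over the whole range of spline dimensions allowed in \cite{czh}.

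One hypothesis differs from the printed one in the restrictive direction. Condition C1 of \cite{czh} bounds the densities of \emph{pairs} of nonparametric covariates. The proof there applies Lemma~3.1 of Stone \cite{stone}, which requires a lower bound on their \emph{joint} density. We assume that lower bound explicitly. This changes nothing when there are at most two additive components. In general some such correction is unavoidable, because the theorem fails under the pairwise reading. All our other hypotheses are those of \cite{czh} or weaker.

Section~\ref{sec:model} defines the model and the estimator. Section~\ref{sec:theory} gives the conditions, the efficiency bound and the asymptotic results. Section~\ref{sec:example} contains the counterexample to the pairwise reading, which the proofs do not use. All proofs are in the Appendix.

\emph{Notation.} We write $a\lesssim b$ if $a\le Cb$ for all large $n$, with a nonrandom constant $C$ that does not depend on $n$, and $a\asymp b$ if also $b\lesssim a$. The Euclidean norm of a vector and the Frobenius norm of a matrix are written $|\cdot|$. The supremum of the absolute value of a function over the range of the covariates is $\|\cdot\|_\infty$. A prime denotes transposition and $\dot\mu$ the derivative of $\mu$. Scalar functions act on vectors coordinatewise.

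\section{The model and the estimator}\label{sec:model}

There are $n$ independent clusters. Cluster $i$ consists of $(Y_{ij},X_{ij},T_{ij})$, $j=1,\dots,m_i$, and the sizes $m_i$ are bounded, so that $N=\sum_i m_i\asymp n$. Here $X_{ij}\in\R^K$, and $T_{ij}$ lies in a product $\cT=\cT_1\times\dots\times\cT_D$ of compact intervals. Let
\[
\bbA=\Big\{g(t)=\sum_{d=1}^D g_d(t_d):\ g_d\in L_2(\cT_d),\ \int_{\cT_d}g_d=0\Big\}.
\]
Writing $X_i,T_i$ for all the covariates of cluster $i$, the model is
\begin{equation}\label{eq:model}
E(Y_{ij}\mid X_i,T_i)=\mu\{X_{ij}'\beta_0+\theta_0(T_{ij})\},\qquad \beta_0\in\R^K,\quad\theta_0\in\bbA,
\end{equation}
with a known link $\mu$. The laws of the clusters may depend on $i$ and $n$, while $K,D,\cT,\mu,\beta_0,\theta_0$ are fixed.

We stack the responses into $Y\in\R^N$ and the rows $X_{ij}'$ into an $N\times K$ matrix $X$. For a function $v(x,t)$, the same letter denotes the vector in $\R^N$ with coordinates $v_{ij}=v(X_{ij},T_{ij})$, and $v_i$ is its $i$th block. Put
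\[
\eta_0=x'\beta_0+\theta_0,\qquad f_0=\mu(\eta_0),\qquad e=Y-f_0.
\]
Let $\Sigma_i=\var(Y_i\mid X_i,T_i)$, and let $V_i=V_i(X_i,T_i)$ be a working covariance matrix. Define the block diagonal matrices
\[
\Sigma=\diag(\Sigma_i),\qquad W=\diag(V_i^{-1}),\qquad \Delta=\diag\{\dot\mu(\eta_0)\},\qquad \Omega=\Delta W\Delta.
\]

Let $\bbG_d$ be the space of splines on $\cT_d$ with a fixed degree, given knots and integral zero. The knots may depend on $n$ and are quasi-uniform, meaning that the supports of the B-splines have comparable lengths. Set
\[
\bbG=\bbG_1+\dots+\bbG_D,\qquad \bbL=\{x'\beta+g:\beta\in\R^K,\ g\in\bbG\},\qquad Q_n=\max_d\dim\bbG_d.
\]
The extended GEE estimator of \cite{czh} is any measurable global minimizer $\hat\eta=x'\hat\beta_V+\hat\theta$ of
\begin{equation}\label{eq:crit}
\{Y-\mu(\eta)\}'W\{Y-\mu(\eta)\},\qquad \eta\in\bbL.
\end{equation}
We write $\hat f=\mu(\hat\eta)$. Under condition C5 below, $\mu$ is an increasing homeomorphism of $\R$. The vectors $\mu(\eta)$, $\eta\in\bbL$, then form a closed subset of $\R^N$, so a minimizer exists.

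\section{Theoretical study of the estimator}\label{sec:theory}

\subsection{Regularity conditions}

The numbering follows \cite{czh}. All bounds are uniform in $n$ and in the indices.

\begin{enumerate}
\item[C1.] The vector $T_{ij}$ has a density that is bounded away from zero on $\cT$. Each $T_{ijd}$, and each pair $(T_{ijd},T_{ij'd'})$ with $(j,d)\ne(j',d')$, has a bounded density.
\item[C2.] The vectors $X_{ij}$ are bounded.
\item[C3.] The eigenvalues of $\Sigma_i$ lie in a fixed compact subset of $(0,\infty)$.
\item[C4.] The same holds for $V_i$.
\item[C5.] The link is twice continuously differentiable on $\R$, and $\inf\dot\mu>0$.
\item[C6.] For some constants $M_0,C_0$, almost surely $E\{\exp(|e_i|^2/M_0^2)\mid X_i,T_i\}\le C_0$.
\end{enumerate}

We take $\theta_0$ to be bounded, as C8 below implies. The eigenvalues of $\Omega$ are then bounded away from zero and infinity. Define
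\[
\langle u,v\rangle_n=n^{-1}u'\Omega v,\qquad \langle u,v\rangle=E\langle u,v\rangle_n,
\]
with associated norms $\|\cdot\|_n$ and $\|\cdot\|$. Centered functions of different coordinates are orthogonal under Lebesgue measure, so C1 gives
\begin{equation}\label{eq:add}
\|g\|^2\asymp\sum_d\int g_d^2,\qquad g\in\bbA.
\end{equation}
Thus $\bbA$ is complete, and the coordinate function $x_k$ has an orthogonal projection $\varphi_k^*$ on $\bbA$. The residual $\tilde x_k=x_k-\varphi_k^*$ satisfies
\begin{equation}\label{eq:orth}
\langle\tilde x_k,g\rangle=0,\qquad g\in\bbA.
\end{equation}
Let $\tX$ be the $N\times K$ matrix with columns $\tilde x_k$. Let $\rho_n$ be the largest of the sup-norm distances from $\theta_0,\varphi_1^*,\dots,\varphi_K^*$ to $\bbG$.

\begin{enumerate}
\item[C7.] The limit $I_V=\lim_n n^{-1}E(\tX'\Omega\tX)$ exists and is positive definite.
\item[C8.] $Q_n^2\log^2n/n\to0$ and $n\rho_n^4\to0$.
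\end{enumerate}

Condition C8 will be used in the equivalent form
\begin{equation}\label{eq:rn}
r_n^2:=Q_n\log n+n\rho_n^2=o(\sqrt n).
\end{equation}
The conditions of \cite{czh} have $\log^4n$ in C8. They also include polynomial growth of $\mu$, an intercept, and a lower bound on $E(X_{ij}X_{ij}'\mid T_{ij})$. None of these is required here.

\subsection{The efficiency bound}

When $V_i=\Sigma_i$ for all $i$, write $I_{\rm eff}$ for $I_V$. This is the efficient information found in \cite{czh} by projecting on tangent spaces. To prove that an estimator is optimal, it is enough to exhibit one submodel with this information. Put
\[
\xi_n=n^{-1/2}\tX'\Delta We.
\]

\begin{lemma}\label{lem:bound}
Assume C1--C8 with $V_i=\Sigma_i$. Model \eqref{eq:model} contains a submodel with Euclidean parameter $\beta_0+s$, equal to the true law at $s=0$, whose log likelihood ratio at $s=u/\sqrt n$ is
\[
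u'\xi_n-\tfrac12u'I_{\rm eff}u+o_P(1)
\]
for each $u\in\R^K$. Moreover, $\xi_n\dto N(0,I_{\rm eff})$.
\end{lemma}

Suppose that an estimator is regular, so that its $\sqrt n$-scaled error has the same limit law under all these local alternatives. By the convolution theorem (\cite{vw}, Theorem~3.11.2), that law is the convolution of $N(0,I_{\rm eff}^{-1})$ with another probability law. Hence no regular estimator improves on the limit $N(0,I_{\rm eff}^{-1})$.

\subsection{Asymptotic properties}

Choose $\theta^*\in\bbG$ with $\|\theta^*-\theta_0\|_\infty\lesssim\rho_n$, and put $\eta^*=x'\beta_0+\theta^*$ and $f^*=\mu(\eta^*)$.

\begin{theorem}[Consistency]\label{thm:cons}
Under C1--C8,
\[
n^{-1}|\hat f-f^*|^2=O_P(Q_n\log n/n+\rho_n^2).
\]
Moreover, $|\hat\beta_V-\beta_0|$, $\|\hat\theta-\theta_0\|_\infty$, $\|\hat f-f^*\|_\infty$ and $\|\hat f-f_0\|_\infty$ are all $o_P(1)$.
\end{theorem}

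Let the columns of $Z$ be the vectors of values of a basis of $\bbG$. Partition $H=(X,Z)'\Omega(X,Z)$ into blocks $H_{11},H_{12},H_{21},H_{22}$, and set
\[
\cX=X-ZH_{22}^{-1}H_{21},\qquad H^{11}=(\cX'\Omega\cX)^{-1},\qquad
R=H^{11}\cX'\Delta W\Sigma W\Delta\cX H^{11}.
\]
Thus $H^{11}$ is the upper left block of $H^{-1}$, and $R$ is the sandwich matrix called $\mathbf R^{\vartriangle}(\hat\beta_V)$ in \cite{czh}.

\begin{theorem}[Asymptotic normality]\label{thm:main}
Under C1--C8, the matrix $H$ is invertible with probability tending to one, and
\begin{equation}\label{eq:lin}
\hat\beta_V=\beta_0+H^{11}\cX'\Delta We+O_P(Q_n\log n/n+\rho_n^2).
\end{equation}
The remainder is $o_P(n^{-1/2})$, and
\begin{equation}\label{eq:clt}
R^{-1/2}(\hat\beta_V-\beta_0)\dto N(0,\Id).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:eff}
If also $V_i=\Sigma_i$ for all $i$, then $(nI_{\rm eff})^{1/2}(\hat\beta_\Sigma-\beta_0)\dto N(0,\Id)$. The estimator therefore attains the semiparametric efficiency bound.
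\end{corollary}

\begin{remark}
The results also hold for cluster-level covariates, $T_{ij}=T_{i1}$ for all $j$, with the bound on pair densities in C1 imposed only for $d\ne d'$. That bound is used only in the proof of Lemma~\ref{lem:design}(i). There one collects all the terms with $d'=d$ in the weight $\omega$. The sum of all entries of $\Omega_i$ then replaces the sum of its diagonal entries, and it is still bounded away from zero and infinity.
\end{remark}

\section{An example concerning condition C1}\label{sec:example}

We show that two-sided bounds on pair densities cannot replace C1, even for ordinary least squares. Take $m_i=1$, $V_i=1$, the identity link, and standard normal errors independent of the covariates. Let $D=7$ and $\cT_d=[-1,1]$. We describe one observation and drop the indices $i,j$.

Put $s_3=-s_1-s_2$, and give $(s_1,s_2)$ the density $\frac12\max(|s_1|,|s_2|,|s_3|)$ on the hexagon where this maximum is at most one. Integration shows that each $s_d$ is uniform on $[-1,1]$. (This is a known way to produce uniform variables with constant sum; see Gerow and Holbrook \cite{gh} for that problem.) Arrange the coordinates of two independent such triples in random order, and call them $S_1,\dots,S_6$. They are uniform, their sum is zero, and each pair has a density between $3/20$ and $7/20$.

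Independently, let $T_7$ be uniform and let $U_1,U_2$ be independent random signs. Set
\[
X=(1,U_1+U_2)',\qquad T_d=S_d\quad(2\le d\le6),\qquad \theta_0(t)=t_7^2-\tfrac13.
\]
Use linear splines, with no interior knots for $d\le6$ and with $Q_n\asymp n^{1/6}$ equal knot intervals for $d=7$. If we put $T_1=S_1$, the data are i.i.d.\ and satisfy all the conditions printed in \cite{czh}. But the spline $t_1+\dots+t_6$ vanishes at every observation. So $H_{22}$ is singular, and \eqref{eq:lin} and \eqref{eq:clt} are undefined.

Assuming that $H$ is invertible does not repair the statement, at least when the design may depend on $n$. Write the residual from the $L_2$ projection of $\theta_0$ on $\bbG_7$ as $\sigma_nz_n(t_7)$, where $Ez_n^2(T_7)=1$. At relative position $y$ in a knot interval of length $\ell$, this residual equals $\ell^2(y^2-y+1/6)$. Hence $z_n$ is uniformly bounded and $\sigma_n\asymp n^{-1/3}$. Now put
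\[
w=U_1+z_n(T_7),\qquad T_1=S_1+n^{-2}w,\quad\text{reduced modulo $2$ to $[-1,1)$}.
\]
The bounds on the pair densities persist, and $\var(X_2\mid T)\ge1$. Each $T_d$ is uniform and independent of $X$, so $\varphi_k^*=0$, $I_V=\diag(1,2)$ and $\rho_n\asymp n^{-1/3}$. All the printed conditions hold again.

With probability $1-O(1/n)$, no reduction modulo 2 occurs in the sample, so that $w=n^2\sum_{d\le6}T_d$. The fit is then the regression on $1,X_2,w,S_2,\dots,S_6$ and an orthonormal basis of $\bbG_7$. The pair $(X_2,w)$ is orthogonal to the other regressors and has Gram matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Its inner products with $\sigma_nz_n$ are $(0,\sigma_n)$. The population coefficient of $X_2$ is therefore $\beta_{0,2}-\sigma_n/3$.

The population Gram matrix of all these regressors has eigenvalues bounded away from zero, and the sample Gram matrix differs from it by $O_P(Q_n/\sqrt n)$, as in \eqref{eq:gram} below. The sample mean of the regressors times the population residual is centered, with expected squared length $O(Q_n/n)$. It follows that $H$ is invertible with probability tending to one, that $R=O_P(1/n)$, and that
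\[
\hat\beta_{V,2}-\beta_{0,2}=-\sigma_n/3+O_P(n^{-5/12}).
\]
Since $\sigma_n\asymp n^{-1/3}$, conclusion \eqref{eq:clt} fails.

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Two auxiliary lemmas}

Conditions C1--C8 are in force throughout. We use two textbook inequalities. The first is the tail bound for sums of independent centered sub-Gaussian variables (van de Geer \cite{vdg}, Lemma~8.2, applied to $a_i'e_i/|a_i|$). By C6, there is $c>0$ such that, for every $a\in\R^N$ determined by the covariates,
\begin{equation}\label{eq:tail}
P\big(|e'a|>\tau|a|\ \big|\ \text{covariates}\big)\le2\exp(-c\tau^2),\qquad\tau>0.
\end{equation}
The second is the stability of B-splines (DeVore and Lorentz \cite{dl}, Chapter~5, Theorem~4.2). If $g_d=\sum_q\gamma_qB_q$ and the support of $B_q$ has length $\ell_q$, then $\sum_q\ell_q\gamma_q^2\lesssim\int g_d^2$. Since $\ell_q\gtrsim1/Q_n$ and $\|g_d\|_\infty\le\max_q|\gamma_q|$, this gives
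\begin{equation}\label{eq:spline}
\|g_d\|_\infty^2\lesssim Q_n\int g_d^2,\qquad g_d\in\bbG_d.
\end{equation}

The first lemma lets us treat $\hat f$ as if it did not depend on the errors, at the cost of a factor $r_n$.

\begin{lemma}\label{lem:vertex}
Let $F:\R^N\to\R^N$ depend on the data only through the covariates, and suppose that $|F(y)-F(\bar y)|\lesssim|y-\bar y|$. Then
\[
|e'F(\hat f)|\le O_P(r_n)\,\{1+|F(\hat f)|\}.
\]
\end{lemma}

\begin{proof}
Let $L\subset\R^N$ be the column space of $(X,Z)$, and let $p=\dim L\lesssim Q_n$. Consider the linear equations
\[
v_{ij}=\mu^{-1}(k/n),\qquad k\in\mathbb Z,\quad|k|\le n^2.
\]
Call $v\in L$ a \emph{vertex} if it is the unique solution in $L$ of some $p$ of them. The vertices are determined by the covariates, and there are at most $\{N(2n^2+1)\}^p\le\exp(CQ_n\log n)$ of them. By \eqref{eq:tail} and a union bound, with probability tending to one,
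\begin{equation}\label{eq:union}
|e'F(\mu(v))|\lesssim(Q_n\log n)^{1/2}\,|F(\mu(v))|\qquad\text{for every vertex }v.
\end{equation}

Comparison with $\eta=0$ in \eqref{eq:crit} gives $|Y-\hat f|\lesssim|Y-\mu(0)|$. Hence $|\hat f|=O_P(\sqrt n)$, and we may assume that $|\hat f|<n$. Put $k_{ij}=\lfloor n\hat f_{ij}\rfloor$. The set
\[
\big\{v\in L:\ \mu^{-1}(k_{ij}/n)\le v_{ij}\le\mu^{-1}((k_{ij}+1)/n)\ \text{ for all }i,j\big\}
\]
is a compact polyhedron, and it contains $\hat\eta$. Take an extreme point $v$. There $p$ linearly independent constraints are active, so $v$ is a vertex. Each coordinate of $\mu(v)-\hat f$ is at most $1/n$ in absolute value, whence $|F(\mu(v))-F(\hat f)|\lesssim n^{-1/2}$. Since $|e|=O_P(\sqrt n)$, the lemma follows from \eqref{eq:union}.
\end{proof}

The second lemma concerns the covariates alone. Choose nonrandom $g^{(k)}\in\bbG$ with $\|g^{(k)}-\varphi_k^*\|_\infty\le\rho_n$, and let $A$ be the $N\times K$ matrix with columns $x_k-g^{(k)}$. Then
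\begin{equation}\label{eq:A}
|A-\tX|\lesssim\sqrt n\,\rho_n\le r_n.
\end{equation}

\begin{lemma}\label{lem:design}
\begin{enumerate}
\item[\rm(i)] The entries of $\tX$ and $A$ are uniformly bounded, almost surely.
\item[\rm(ii)] With probability tending to one,
\[
|\beta|+\|g\|_\infty\lesssim(Q_n/n)^{1/2}\,|X\beta+g|\qquad\text{for all }\beta\in\R^K,\ g\in\bbG.
\]
On this event $H$ is invertible.
\item[\rm(iii)] $|\cX-\tX|=O_P(r_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to bound $\varphi=\varphi_k^*=\sum_d\varphi_d$. If $\varphi$ does not depend on $n$, this is immediate from $\rho_n<\infty$. In general, \eqref{eq:add} and $\|\varphi\|\le\|x_k\|$ give $\int|\varphi_d|\lesssim1$ for all $d$. Fix $d$ and a centered $\psi\in L_2(\cT_d)$. By \eqref{eq:orth},
\[
\frac1n\sum_{i,j,j',d'}E\{\Omega_{i,jj'}\,\psi(T_{ijd})\,\varphi_{d'}(T_{ij'd'})\}=\langle x_k,\psi\rangle=O\Big(\int|\psi|\Big).
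\]
The terms with $(j',d')\ne(j,d)$ contribute $O(\int|\psi|)$, because pair densities are bounded. The others contribute $\int\omega\varphi_d\psi$, where, with $p_{ijd}$ the density of $T_{ijd}$,
\[
\omega(t)=\frac1n\sum_{i,j}E(\Omega_{i,jj}\mid T_{ijd}=t)\,p_{ijd}(t)\asymp1.
\]
Thus $|\int\omega\varphi_d\psi|\lesssim\int|\psi|$ for centered $\psi$. The same bound holds for constant $\psi$, and hence for every $\psi\in L_2(\cT_d)$. Therefore $|\omega\varphi_d|\lesssim1$ almost everywhere.

(ii) For $v=x'\beta+g\in\bbL$, the difference $v-\tilde x'\beta$ belongs to $\bbA$. By \eqref{eq:orth} and C7, $\|v\|\ge\|\tilde x'\beta\|\gtrsim|\beta|$, and so $\|g\|\le\|v\|+\|x'\beta\|\lesssim\|v\|$. Now \eqref{eq:add} and \eqref{eq:spline} yield
\begin{equation}\label{eq:sup}
\|v\|_\infty\lesssim|\beta|+\|g\|_\infty\lesssim Q_n^{1/2}\|v\|.
\end{equation}
Let $(b_l)$ be a $\langle\cdot,\cdot\rangle$-orthonormal basis of $\bbL$ whose first $q$ members span $\bbG$. Applying \eqref{eq:sup} to $\sum_lb_l(x,t)b_l$, for a fixed point $(x,t)$, shows that $\sum_lb_l^2(x,t)\lesssim Q_n$. Since the clusters are independent, nonrandom functions $u,v$ satisfy
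\begin{equation}\label{eq:var}
\var\langle u,v\rangle_n\lesssim n^{-2}\sum_iE(|u_i|^2|v_i|^2).
\end{equation}
Consequently
\begin{equation}\label{eq:gram}
E\sum_{k,l}\big(\langle b_k,b_l\rangle_n-\langle b_k,b_l\rangle\big)^2\lesssim Q_n^2/n\to0.
\end{equation}
With probability tending to one, the matrix $(\langle b_k,b_l\rangle_n)$ thus has all its eigenvalues above $1/2$. Then $\|v\|^2\le2\|v\|_n^2\lesssim|v|^2/n$ on $\bbL$, and \eqref{eq:sup} gives (ii).

(iii) Work on the same event. Let $\Pi$ be the $\langle\cdot,\cdot\rangle_n$-orthogonal projection of $\R^N$ on the column space of $Z$. The eigenvalue bound gives
\[
\|\Pi\tilde x_k\|_n^2\le2\sum_{l\le q}\langle\tilde x_k,b_l\rangle_n^2.
\]
Each inner product here has mean zero by \eqref{eq:orth}, so the sum has expectation $O(Q_n/n)$ by \eqref{eq:var} and (i). Hence $|\Pi\tX|=O_P(Q_n^{1/2})$. Finally, $\cX=(\Id-\Pi)X=(\Id-\Pi)A$, so that
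\[
\cX-\tX=(\Id-\Pi)(A-\tX)-\Pi\tX.
\]
As $\Id-\Pi$ is a contraction for $\|\cdot\|_n$, \eqref{eq:A} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cons} (consistency)}

Put $\delta=\hat f-f^*$. Comparison with $\eta^*$ in \eqref{eq:crit} gives
\[
\delta'W\delta\le2e'W\delta+2(f_0-f^*)'W\delta.
\]
We have $|f_0-f^*|\lesssim\sqrt n\,\rho_n\le r_n$. Lemma~\ref{lem:vertex} with $F(y)=W(y-f^*)$ therefore gives $|\delta|^2\le O_P(r_n)(1+|\delta|)$. Hence $|\delta|=O_P(r_n)$, which is the stated rate.

By C5, $|\hat\eta-\eta^*|\lesssim|\delta|$. Lemma~\ref{lem:design}(ii), the inequality $Q_n\lesssim r_n^2$ and \eqref{eq:rn} now give
\[
|\hat\beta_V-\beta_0|+\|\hat\theta-\theta^*\|_\infty=O_P(r_n^2/\sqrt n)=o_P(1).
\]
The remaining assertions follow because $\|\theta^*-\theta_0\|_\infty\to0$ and $\mu$ is locally Lipschitz. \qed

\subsection{Proof of Theorem \ref{thm:main} (asymptotic normality)}

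Invertibility of $H$ is part of Lemma~\ref{lem:design}(ii). Put $h=\hat\eta-\eta_0$. The preceding proof shows that
\begin{equation}\label{eq:h}
|h|+|\hat f-f_0|=O_P(r_n).
\end{equation}
It also shows that, with probability tending to one, all coordinates of $\hat\eta$ and $\eta_0$ lie in a fixed interval $[-B,B]$. We work on this event.

\medskip\noindent\emph{Step 1: the estimating equation.}
By C5 there is a Lipschitz function $\nu$ on $\R$ with $\nu\circ\mu=\dot\mu$ on $[-B,B]$. Fix a column $a$ of $A$ and define
\[
F(y)=W\diag(a)\{\nu(y)-\nu(f_0)\}.
\]
The entries of $a$ are bounded, so Lemma~\ref{lem:vertex} applies to $F$, and $|F(\hat f)|=O_P(r_n)$ by \eqref{eq:h}. Since $a\in\bbL$, the derivative of \eqref{eq:crit} at $\hat\eta$ in the direction $a$ vanishes:
\[
\{W\Delta a+F(\hat f)\}'\{e-(\hat f-f_0)\}=0.
\]
Rearranging,
\[
a'\Omega h-a'\Delta We=e'F(\hat f)-(\hat f-f_0)'F(\hat f)-(W\Delta a)'(\hat f-f_0-\Delta h).
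\]
The first term on the right is $O_P(r_n^2)$ by Lemma~\ref{lem:vertex}, and so is the second by the Cauchy--Schwarz inequality. In the third, $W\Delta a$ has bounded entries because the blocks of $W$ have bounded size and norm. By Taylor's theorem, each coordinate of $\hat f-f_0-\Delta h$ is $O(h_{ij}^2)$, so this term is $O(|h|^2)=O_P(r_n^2)$. Thus
\begin{equation}\label{eq:score}
A'\Omega h=A'\Delta We+O_P(r_n^2).
\end{equation}

\medskip\noindent\emph{Step 2: removing the spline part.}
By \eqref{eq:A} and Lemma~\ref{lem:design}(iii), the difference $M$ of any two of $A,\tX,\cX$ satisfies $|M|=O_P(r_n)$. It is determined by the covariates, so $M'\Delta We$ has conditional second moment $O(|M|^2)$. Together with \eqref{eq:h}, this gives
\begin{equation}\label{eq:swap}
M'\Delta We=O_P(r_n),\qquad M'\Omega h=O_P(r_n^2).
\end{equation}
We may therefore replace $A$ by $\cX$ in \eqref{eq:score}. Write $h=X(\hat\beta_V-\beta_0)+(\hat\theta-\theta^*)+(\theta^*-\theta_0)$. Since $\cX'\Omega Z=0$,
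\[
\cX'\Omega h=\cX'\Omega\cX(\hat\beta_V-\beta_0)+(\cX-\tX)'\Omega(\theta^*-\theta_0)+\tX'\Omega(\theta^*-\theta_0).
\]
The second term is $O_P(r_n^2)$, because $|\theta^*-\theta_0|\lesssim r_n$. Each coordinate of the third has mean zero by \eqref{eq:orth} and variance $O(n\rho_n^2)$ by \eqref{eq:var}, so that term is $O_P(r_n)$. Hence
\begin{equation}\label{eq:solved}
\cX'\Omega\cX(\hat\beta_V-\beta_0)=\cX'\Delta We+O_P(r_n^2).
\end{equation}

\medskip\noindent\emph{Step 3: the limit.}
Let $\Gamma=\Delta W\Sigma W\Delta$ and $J_n=n^{-1}E(\tX'\Gamma\tX)=\var(\xi_n)$. The matrices $n^{-1}\tX'\Omega\tX$ and $n^{-1}\tX'\Gamma\tX$ are averages of independent bounded terms. Chebyshev's inequality and Lemma~\ref{lem:design}(iii) give
\begin{equation}\label{eq:lln}
n^{-1}\cX'\Omega\cX=I_V+o_P(1),\qquad n^{-1}\cX'\Gamma\cX=J_n+o_P(1).
\end{equation}
In particular $H^{11}=O_P(1/n)$. So \eqref{eq:solved} proves \eqref{eq:lin}, and the remainder is $o_P(n^{-1/2})$ by \eqref{eq:rn}. By \eqref{eq:swap} and \eqref{eq:lln},
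\begin{equation}\label{eq:final}
\sqrt n(\hat\beta_V-\beta_0)=I_V^{-1}\xi_n+o_P(1),\qquad nR=I_V^{-1}J_nI_V^{-1}+o_P(1).
\end{equation}

By C3 and C4, $\Gamma$ lies between two fixed positive multiples of $\Omega$. By C7, every subsequence therefore has a further subsequence on which $J_n$ converges to a positive definite matrix $J$. The vector $\sqrt n\,\xi_n$ is a sum of $n$ independent centered vectors with bounded third moments. Along the further subsequence, Lyapunov's theorem gives $\xi_n\dto N(0,J)$, and \eqref{eq:final} gives \eqref{eq:clt}. The limit in \eqref{eq:clt} does not depend on $J$, so it holds along the full sequence. \qed

\subsection{Proofs of Corollary \ref{cor:eff} and Lemma \ref{lem:bound} (efficiency)}

Let $V_i=\Sigma_i$. Then $\Gamma=\Omega$, so $J_n\to I_{\rm eff}$ and $\xi_n\dto N(0,I_{\rm eff})$. The limit in Corollary~\ref{cor:eff} follows from \eqref{eq:final}.

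It remains to construct the submodel, which we do by the classical device of exponential tilting. Let $\kappa_i(\lambda)=\log E\{\exp(\lambda'e_i)\mid X_i,T_i\}$. Then $\nabla\kappa_i(0)=0$ and $\nabla^2\kappa_i(0)=\Sigma_i$, and C6 bounds the third derivatives of $\kappa_i$ uniformly on $|\lambda|\le1$. By C3, Lemma~\ref{lem:design}(i) and the inverse function theorem, for $s$ in a fixed neighborhood of zero the equation
\[
\nabla\kappa_i(\lambda_i)=\mu(\eta_{0,i}+\tX_is)-\mu(\eta_{0,i})
\]
has a unique solution, and $\lambda_i=\Sigma_i^{-1}\Delta_i\tX_is+O(|s|^2)$ uniformly in $i$ and the covariates.

Keep the law of the covariates, and multiply the conditional law of $Y_i$ by $\exp\{\lambda_i'e_i-\kappa_i(\lambda_i)\}$. The new conditional mean is $\mu(\eta_{0,i}+\tX_is)$. Thus \eqref{eq:model} holds with parameters $\beta_0+s$ and $\theta_0-\sum_ks_k\varphi_k^*$.

Take $s=u/\sqrt n$. The $O(|s|^2)$ parts of the $\lambda_i$ contribute to $\sum_i\lambda_i'e_i$ a centered term with variance $O(1/n)$. Also $\kappa_i(\lambda_i)=\frac12\lambda_i'\Sigma_i\lambda_i+O(n^{-3/2})$. The log likelihood ratio is therefore
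\[
\sum_i\{\lambda_i'e_i-\kappa_i(\lambda_i)\}
=u'\xi_n-\frac1{2n}u'\tX'\Omega\tX u+o_P(1)
=u'\xi_n-\tfrac12u'I_{\rm eff}u+o_P(1).
\]
This proves Lemma~\ref{lem:bound}, and with it the last assertion of the corollary. \qed

\end{document}
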